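\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Spacings of lacunary sequences and Fourier decay]{The distribution of spacings of lacunary sequences modulo one under optimal Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_n)$ be a lacunary sequence. Chaubey and Yesha proved that all correlations of $(\alpha a_n)$ mod $1$ are Poissonian for Lebesgue almost every $\alpha$. We show that Lebesgue measure can be replaced by every measure with Fourier decay $\varphi$ if and only if $\varphi(a_n)$ decays faster than every power of $n$. This holds as soon as $a_{n+1}/a_n\ge 1+n^{-o(1)}$. For the $k$-level correlation alone we obtain the sharp condition $\sum n^{2k-3}\varphi(a_n)<\infty$. We also show that an extension of the result for all orders to $a_{n+1}/a_n\ge1+cn^{-\theta}$, for any fixed $\theta>0$, would imply the Kakeya conjecture in every dimension.
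\end{abstract}

\maketitle

\section{Introduction}

A sequence $(a_n)$ of positive real numbers is \emph{lacunary} if $\inf_n a_{n+1}/a_n>1$. For such a sequence, the fractional parts of $\alpha a_n$ are equidistributed for Lebesgue almost every $\alpha$. To obtain information about $\alpha$ in a null set, one looks for a measure $\mu$ on that set whose Fourier transform $\hat\mu(\xi)=\int e^{-2\pi i\xi\alpha}\,d\mu(\alpha)$ decays. Throughout, $\varphi:[0,\infty)\to(0,\infty)$ is a non-increasing function, and $\cM(\varphi)$ is the class of Borel probability measures on $\R$ with $\hat\mu(\xi)=O(\varphi(|\xi|))$. The decay needed for equidistribution is well understood. By the criterion of Davenport, Erd\H{o}s and LeVeque \cite{DEL}, if $\sum\varphi(2^n)/n<\infty$ and $\mu\in\cM(\varphi)$, then $(2^n\alpha)$ is equidistributed mod $1$ for $\mu$-almost all $\alpha$. Lyons \cite{Ly} showed that this condition is best possible.

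We ask the same question for statistics at the scale of the mean gap. The first $N$ terms of a real sequence $(x_n)$ cut the circle $\T=\R/\Z$ into $N$ arcs, whose lengths we write as $\delta_1^N/N,\dots,\delta_N^N/N$. The \emph{nearest-neighbour spacing distribution} is Poissonian if the empirical distribution of the $\delta_n^N$ converges to $e^{-s}\,ds$. For $k\ge2$ and $f\in C_c(\R^{k-1})$, the \emph{$k$-level correlation sum} is
\[
R_k(f,N)=\frac1N\sum_{w}\sum_{m\in\Z^{k-1}}f\bigl(N(\Delta(w)-m)\bigr),\qquad
\Delta(w)=(x_{w_1}-x_{w_2},\dots,x_{w_{k-1}}-x_{w_k}),
\]
where $w$ runs over $k$-tuples of distinct indices in $[1,N]$. The $k$-level correlation is Poissonian if $R_k(f,N)\to\int f$ for all smooth $f$ of compact support, or equivalently for all $f\in C_c(\R^{k-1})$. If this holds for every $k$, then the spacing distribution is Poissonian \cite[Appendix A]{KR}.

For lacunary sequences of integers, Rudnick and Zaharescu \cite{RZ} proved that all correlations of $(\alpha a_n)$ are Poissonian for Lebesgue almost all $\alpha$. Real-valued lacunary sequences were treated by Rudnick and Technau \cite{RT} for $k=2$, and by Chaubey and Yesha \cite{CY} for all $k$. Singular measures have been considered in some neighbouring problems. Peres and Yang \cite{PY} found the asymptotic size of the largest gap of $(\alpha a_n)$ for measures with polynomial Fourier decay. Lutsko, Rome and Technau \cite{LRT} obtained Poissonian $k$-level correlation of $(\alpha n^d)$, for $d$ large in terms of $k$, for measures with finite $s$-energy for all $s<1$. Hochman and Paviato \cite{HP} found a threshold for the Poisson genericity of digit sequences under non-stationary product measures.

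We will work with the gap condition
\begin{equation}\label{eq:gap}
a_1>0,\qquad a_{n+1}/a_n\ge1+cn^{-\theta}\quad(n\ge1),
\end{equation}
where $c>0$ and $0\le\theta<1$. Call $(a_n)$ \emph{nearly lacunary} if for every $\theta\in(0,1)$ it satisfies \eqref{eq:gap} with some $c>0$. Our main result identifies, for each such sequence, the rates of decay for which the conclusion of \cite{CY} holds.

\begin{thm}\label{thm:main}
Let $(a_n)$ be nearly lacunary. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $\mu\in\cM(\varphi)$ and $\mu$-almost all $\alpha$, the sequence $(\alpha a_n)$ has Poissonian correlations of all orders.
\item[(b)] $\varphi(a_n)=O_A(n^{-A})$ for every $A>0$.
\end{enumerate}
\end{thm}

The measure $(\sin\pi\alpha/\pi\alpha)^2\,d\alpha$ is equivalent to Lebesgue measure and lies in every class $\cM(\varphi)$. Thus Theorem \ref{thm:main} contains the theorem of \cite{CY}, and extends it to nearly lacunary sequences. It also applies to Kaufman's measures on the badly approximable numbers \cite{Ka}, which have polynomial decay, and to measures on the Liouville numbers with decay $\exp(-\sqrt{\log|\xi|})$, which exist by \cite{PR}.

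For a single correlation we have a more precise criterion. Setting $k=1$ in it gives the series that governs equidistribution.

\begin{thm}\label{thm:k}
Let $k\ge2$, and consider the condition
\begin{equation}\label{eq:series}
\sum_{n=1}^\infty n^{2k-3}\varphi(a_n)<\infty .
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that $(a_n)$ satisfies \eqref{eq:gap} with $\theta<1/(k-1)$, that \eqref{eq:series} holds, and that $\mu\in\cM(\varphi)$. Then $(\alpha a_n)$ has Poissonian $k$-level correlation for $\mu$-almost all $\alpha$.
\item[(ii)] For every lacunary sequence $(b_n)$ there is a lacunary sequence of integers $a_n\sim b_n$, independent of $k$ and $\varphi$, with the following property. If \eqref{eq:series} fails, then there is $\mu\in\cM(\varphi)$ such that, for $\mu$-almost all $\alpha$, neither the $k$-level correlation nor the spacing distribution of $(\alpha a_n)$ is Poissonian.
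\end{enumerate}
\end{thm}

Lacunary sequences grow at least exponentially. Taking $b_n=2^n$ in (ii) and using the monotonicity of $\varphi$, we get conditions on the measure alone.

\begin{cor}
The $k$-level correlation of $(\alpha a_n)$ is Poissonian $\mu$-almost everywhere, for all lacunary $(a_n)$ and all $\mu\in\cM(\varphi)$, if and only if
\[
\int_2^\infty\varphi(t)(\log t)^{2k-3}\,\frac{dt}t<\infty .
\]
In particular, decay $(\log|\xi|)^{-A}$ suffices exactly when $A>2k-2$. The corresponding statement for the spacing distribution holds if and only if $\varphi(t)$ decays faster than every power of $\log t$.
\end{cor}

Theorem \ref{thm:k}(ii) shows that \eqref{eq:series} is sharp at every lacunary rate of growth. We do not know whether, for fixed $k$, it is necessary for each individual sequence, for example $a_n=2^n$. Nor do we claim that the range $\theta<1/(k-1)$ is optimal. There is, however, a serious obstacle to treating all $k$ with one fixed $\theta>0$, even for Lebesgue measure.

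\begin{thm}\label{thm:kakeya}
Suppose there is $\theta\in(0,1)$ such that, for every integer sequence satisfying \eqref{eq:gap}, all correlations of $(\alpha a_n)$ are Poissonian for Lebesgue almost all $\alpha$. Then, for every $d\ge2$, every compact subset of $\R^d$ containing a unit segment in each direction has Hausdorff dimension $d$.
\end{thm}

\subsection{Outline of the proof}
Section \ref{sec:count} contains a counting estimate. It is based on the decomposition into clusters of nearby indices from \cite{RZ,CY}, modified to allow an error as large as a term $a_n$ with $n\asymp N$. In Section \ref{sec:suff} we deduce a variance bound and Theorem \ref{thm:k}(i).

The converse statements come from probability densities on high-dimensional tori which have small Fourier coefficients but are far from Poissonian. We restrict them to the line $\alpha\mapsto(\alpha a_n)_n$ and form a Riesz product. This proves Theorem \ref{thm:main} in Section \ref{sec:main}. For the exact exponent, in Section \ref{sec:sharp}, we use two densities which move the $k$-level correlation in opposite directions. Their Fourier coefficients of order $N^{1-k}$ cancel on averaging, leaving $O(N^{2-2k})$. In the spirit of \cite{Ly}, the perturbation is switched on at each scale with a small but non-summable probability.

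Theorem \ref{thm:kakeya} is proved in Section \ref{sec:kakeya}. The passage from Kakeya sets to arithmetic progressions is due to Bourgain \cite{Bo}. Bakshi, Conway, Koml\'os, Kuszmaul and Westover \cite{BCKKW} used such progressions to produce large clusters in dilates of a finite set, and obtained a similar obstacle for linear hashing.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$ and $(z)_k=z(z-1)\cdots(z-k+1)$. Intervals of indices consist of integers. For an integer vector $h$, the number of non-zero entries is denoted by $|h|_0$, and $h\cdot a=\sum h_na_n$. Implied constants may depend on the sequence, the measure, the test function and all parameters which are fixed as $N\to\infty$.

\section{A counting argument}\label{sec:count}

Fix $k\ge2$ and a sequence satisfying \eqref{eq:gap} with $\theta<1/(k-1)$. Fix $\epsilon\in(0,1)$, and $\eta>0$ so small that $\delta:=1-(k-1)(\theta+2\eta)>0$. For large $N$ put
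\[
I=(\epsilon N,N],\qquad H=N^{1+\eta},\qquad L=N^{\theta+\eta},\qquad K=a_{\lfloor\epsilon N/2\rfloor},
\]
so that $(HL)^{k-1}=N^{k-\delta}$. Let $\mathcal H$ be the set of non-zero $h\in\Z^k$ with $\|h\|_\infty\le H$ and $h_1+\dots+h_k=0$. Let $\mathcal W$ be the set of $k$-tuples of distinct elements of $I$, and write $a_w=(a_{w_1},\dots,a_{w_k})$. We call $w\in\mathcal W$ \emph{separated} if any two of its entries differ by more than $2L$.

\begin{prop}\label{prop:count}
\begin{enumerate}
\item[(a)] There are $O(N^{k-\delta})$ pairs $(h,w)\in\mathcal H\times\mathcal W$ with $|h\cdot a_w|\le K$.
\item[(b)] There are $O(N^{2k-\delta})$ choices of $h,h'\in\mathcal H$ and separated $w,w'\in\mathcal W$ with $|h\cdot a_w+h'\cdot a_{w'}|\le K$.
\end{enumerate}
\end{prop}

The gap condition enters only through the following lemma.

\begin{lem}\label{lem:growth}
Let $N$ be large and $n,n'\in I$. Then $a_n>4K$. If $n>n'$, then $a_n-a_{n'}>2K$. If $n>n'+L$, then $a_n>8kHa_{n'}$.
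\end{lem}

\begin{proof}
There is $c'>0$ such that $a_v/a_u\ge\exp(c'(v-u)N^{-\theta})$ for $u\le v\le N$. Hence $a_n/K$ and $a_{n'}/K$ exceed any fixed power of $N$, and so does $a_n/a_{n'}$ when $n>n'+L$. Also $a_n-a_{n'}\ge cN^{-\theta}a_{n'}$ when $n>n'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Regard a solution as a list of $k$ or $2k$ terms, each consisting of a coefficient and an index. A term with coefficient zero can be chosen in at most $N$ ways. Arrange the other terms by non-increasing index, and cut this list into \emph{clusters} wherever two consecutive indices differ by more than $L$. There are $O(1)$ possibilities for the set of zero terms, the ordering and the positions of the cuts, so we may fix them. We then choose the clusters one after another, starting with the largest indices.

Consider a cluster of $r$ terms which is not the last. Its indices can be chosen in $O(NL^{r-1})$ ways, and its first $r-1$ coefficients in $O(H^{r-1})$ ways. Let $n$ be its last index. By Lemma \ref{lem:growth}, both $K$ and the absolute value of the sum over all later clusters are less than $a_n/4$. So there is at most one choice for the remaining coefficient, and the cluster can be chosen in $O(N(HL)^{r-1})$ ways.

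If the last cluster has a single term, its coefficient is determined by a zero-sum condition. This coefficient is a non-zero integer, so by Lemma \ref{lem:growth} the index is determined too.

For (a), suppose that the last cluster has $r\ge2$ terms. Choose its indices and its first $r-2$ coefficients. The sum of the last two coefficients is then known. Since their indices $n>n'$ satisfy $a_n-a_{n'}>2K$, both coefficients are determined. Thus, for every $r\ge1$, the last cluster can be chosen in $O((HL)^{r-1})$ ways. As $N\le HL$, the total is $O((HL)^{k-1})$.

For (b), separation implies that a cluster consists either of one term, or of one term from each tuple. If the last cluster has two terms, the two zero-sum conditions determine both coefficients, and the first index determines the second. So a last cluster of $r$ terms can be chosen in at most $N^{r-1}$ ways. At most $k-1$ other clusters have two terms, and each of them contributes $O(N^2\cdot HL/N)$. Every remaining term contributes $O(N)$. The total is $O(N^{2k-1}(HL/N)^{k-1})=O(N^{2k-\delta})$.
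\end{proof}

\section{Proof of Theorem \ref{thm:k}(i)}\label{sec:suff}

\subsection{Variance}
Keep the notation of Section \ref{sec:count}, and let $f\ge0$ be smooth and compactly supported. For a set $\mathcal V$ of tuples, let $R(\mathcal V)$ be its contribution to the sum $R_k(f,N)$ for the sequence $(\alpha a_n)$. Let $\mathcal S\subset\mathcal W$ be the set of separated tuples. Then $|\mathcal W\setminus\mathcal S|\ll LN^{k-1}\le N^{k-\delta}$, and $|\mathcal S|/N^k\to(1-\epsilon)^k$.

\begin{prop}\label{prop:var}
For $\mu\in\cM(\varphi)$ we have
\[
\int\Bigl|R(\mathcal S)-\frac{|\mathcal S|}{N^k}\int f\Bigr|^2d\mu+\int R(\mathcal W\setminus\mathcal S)\,d\mu\ll N^{-\delta}+N^{2k-2}\varphi(K).
\]
\end{prop}

\begin{proof}
Apply Poisson summation in $m$. The frequency $u\in\Z^{k-1}$ gives the phase $\alpha\,h\cdot a_w$, where $h=(u_1,u_2-u_1,\dots,-u_{k-1})$. Put $c_h=\hat f(u/N)$. Since $\hat f$ decays rapidly, for $\mathcal V\subset\mathcal W$ we have, uniformly in $\alpha$,
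\[
R(\mathcal V)=\frac{|\mathcal V|}{N^k}\int f+\frac1{N^k}\sum_{h\in\mathcal H}c_h\sum_{w\in\mathcal V}e(\alpha\,h\cdot a_w)+O(N^{-1}).
\]
Moreover $c_h\ll1$ and $\sum|c_h|\ll N^{k-1}$.

For $\mathcal V=\mathcal S$, expand the squared modulus of the middle term and integrate against $\mu$. Frequencies of absolute value at most $K$ contribute $O(N^{-\delta})$, by Proposition \ref{prop:count}(b). The others contribute $O(\varphi(K)(\sum|c_h|)^2)=O(N^{2k-2}\varphi(K))$. For $\mathcal V=\mathcal W\setminus\mathcal S$, integrate without squaring. By Proposition \ref{prop:count}(a), the result is $O(N^{-\delta}+N^{k-1}\varphi(K))$.
\end{proof}

\subsection{Almost sure convergence}
Let $\lambda>1$ and $N_j=\lfloor\lambda^j\rfloor$. By monotonicity,
\[
N^{2k-2}\varphi(K)\ll\sum_{\epsilon N/4<n\le\epsilon N/2}n^{2k-3}\varphi(a_n).
\]
These ranges have bounded overlap as $N$ runs through the $N_j$. So \eqref{eq:series} makes the bound in Proposition \ref{prop:var} summable in $j$, and $\mu$-almost surely
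\begin{equation}\label{eq:trunc}
R(\mathcal W)\longrightarrow(1-\epsilon)^k\int f\qquad(N=N_j\to\infty).
\end{equation}
By approximation from a countable family of test functions, \eqref{eq:trunc} holds almost surely for all rational $\epsilon,\lambda$ and all $f\in C_c(\R^{k-1})$ at once. Fix such an $\alpha$.

We next restore the small indices. Fix $s>0$. For a set $A$ of indices and $u\in\T$, let $Z_A(u)$ count the $n\in A$ for which $\alpha a_n$ is within $s/N$ of $u$ in $\T$. Let $M\le2N$ be a power of two. By \eqref{eq:trunc} with $\lambda=2$ and $\epsilon=1/2$, only $O_{\alpha,s}(M)$ tuples of $k$ distinct indices in $(M/2,M]$ give points at mutual distances at most $4s/M$. Since $z^k\ll z+(z)_k$ for integers $z\ge0$, it follows that $\int_\T Z_{(M/2,M]}^k\ll_{\alpha,s}M/N$. Minkowski's inequality now gives
\[
\|Z_{[1,X]}\|_{L^k(\T)}\ll_{\alpha,s}(X/N)^{1/k}\qquad(X\le N).
\]
Take $s$ large in terms of the support of $f$. By H\"older's inequality, the tuples having an index at most $\epsilon N$ contribute to $R_k(f,N)$ an amount
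\[
\ll\int_\T Z_{[1,\epsilon N]}Z_{[1,N]}^{k-1}\ll_{\alpha,f}\epsilon^{1/k},
\]
with constants independent of $\epsilon$. Letting $\epsilon\to0$ in \eqref{eq:trunc}, we obtain $R_k(f,N_j)\to\int f$.

Finally, let $f\ge0$, and let $f^-(x)$ and $f^+(x)$ be the minimum and maximum of $f(tx)$ over $\lambda^{-2}\le t\le\lambda^2$. For large $j$ and $N_j\le N<N_{j+1}$,
\[
\lambda^{-2}R_k(f^-,N_j)\le R_k(f,N)\le\lambda^2R_k(f^+,N_{j+1}).
\]
Let $j\to\infty$ and then $\lambda\to1$. This proves Theorem \ref{thm:k}(i). \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Theorem \ref{thm:k}(i), applied for every $k$, shows that (b) implies (a). For the converse we need two constructions, which will be used again in Section \ref{sec:sharp}.

\subsection{Densities on tori}
Let $I$ be a finite set and $\ell\ge2$. Divide $\T$ into $\beta$ equal arcs, called \emph{cells}. For $x\in\T^I$ write $x_n=(v_n+y_n)/\beta$, with $v_n\in\{0,\dots,\beta-1\}$ and $y_n\in[0,1)$, and put $T_v=\{n:v_n=v\}$.

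Suppose that for each cell $v$ and each $T\subset I$ we are given a probability density $1+\omega_{v,T}$ on $[0,1)^T$, under which any fewer than $\ell$ coordinates are independent and uniform. Here $\omega_{v,\emptyset}=0$. Then
\begin{equation}\label{eq:Phi}
\Phi(x)=\prod_v\bigl(1+\omega_{v,T_v}((y_n)_{n\in T_v})\bigr)
\end{equation}
is a probability density on $\T^I$. It describes choosing the $v_n$ independently and uniformly, and then the positions within each cell according to the given density. Expand $\Phi=1+\sum_{j\ge1}\Phi_j$, where $\Phi_j=\sum_{|B|=j}\prod_{v\in B}\omega_{v,T_v}$ and $B$ runs over sets of cells.

\begin{lem}\label{lem:cells}
Let $j\ge1$, $h\in\Z^I$ and $m=|h|_0$. Then $\hat\Phi_j(h)=0$ if $m<\ell j$, and in all cases
\[
|\hat\Phi_j(h)|\le11^j(2j/\beta)^{m-j}.
\]
\end{lem}

\begin{proof}
Fix $B$ and the disjoint sets $T_v$, $v\in B$. The corresponding part of the Fourier integral factorizes. A cell $v\in B$ gives a factor of modulus at most $2\beta^{-|T_v|}$. This factor vanishes unless $T_v$ contains at least $\ell$ indices with $h_n\ne0$, which proves the first claim. An index $n$ in none of these sets gives the integral of $e(-h_nx)$ over the complement of the cells of $B$. That integral equals $1-j/\beta$ if $h_n=0$, and has modulus at most $j/\beta$ otherwise.

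On summing these bounds over the sets $T_v$, an index with $h_n=0$ contributes $1$, and any other index contributes $2j/\beta$. Hence $|\hat\Phi_j(h)|\le\binom\beta j2^j(2j/\beta)^m$. Now use $\binom\beta j\le(e\beta/j)^j$ and $4e<11$.
\end{proof}

We write $\cF$ for convolution, in every coordinate, with the Fej\'er kernel of degree $D$. It turns a density into a non-negative trigonometric polynomial of mean $1$, and does not increase the modulus of any Fourier coefficient. It corresponds to adding independent symmetric noise to the coordinates. Each noise variable has modulus greater than $x$ with probability $O(1/(Dx))$, and has mean modulus $O(\log D/D)$.

\subsection{Riesz products}
Let $\rho(\alpha)=(\sin\pi\alpha/\pi\alpha)^2$, so that $\hat\rho(\xi)=\max(1-|\xi|,0)$.

\begin{lem}\label{lem:riesz}
Let $\Lambda_0=1$ and $\Lambda_i\ge2\Lambda_{i-1}$. For $i\ge1$ let $P_i(\alpha)=\sum_\lambda\hat P_i(\lambda)e(\lambda\alpha)$ be a non-negative finite sum with $\hat P_i(0)=1$. Suppose that its frequencies lie in $[-\Lambda_i/2,\Lambda_i/2]$ and are more than $2\Lambda_{i-1}$ apart. Then $\mu_i=\rho P_1\cdots P_i\,d\alpha$ are probability measures, $\hat\mu_i$ is supported in $[-\Lambda_i,\Lambda_i]$, and $\mu_i$ converges weakly to a probability measure $\mu$. Moreover,
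\begin{align}
\hat\mu(\xi)&=\sum_\lambda\hat P_i(\lambda)\hat\mu_{i-1}(\xi-\lambda)&&(|\xi|\le\Lambda_i),\label{eq:conv}\\
|\hat\mu(\xi)|&\le\max_{\lambda\ne0}|\hat P_i(\lambda)|&&(\Lambda_{i-1}<|\xi|\le\Lambda_i).\label{eq:decay}
\end{align}
In particular, $\mu\in\cM(\varphi)$ if $\max_{\lambda\ne0}|\hat P_i(\lambda)|\ll\varphi(\Lambda_i)$.
\end{lem}

\begin{proof}
For all $\xi$, the right-hand side of \eqref{eq:conv} equals $\hat\mu_i(\xi)$. The statement on supports follows by induction, and at most one term of the sum is non-zero. If $|\xi|\le\Lambda_{i-1}$, only $\lambda=0$ can contribute, so $\hat\mu_i(\xi)=\hat\mu_{i-1}(\xi)$. Thus $\hat\mu_i(0)=1$, and the $\hat\mu_i$ stabilize on every compact set. L\'evy's continuity theorem gives $\mu$ and \eqref{eq:conv}. If $|\xi|>\Lambda_{i-1}$, the term $\lambda=0$ vanishes, which gives \eqref{eq:decay}.
\end{proof}

\subsection{Large clusters}
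Suppose that (b) fails. Then there is an integer $r\ge2$ such that
\begin{equation}\label{eq:slow}
\varphi(a_{2N})\ge N^{-r/2}
\end{equation}
for infinitely many $N$. Put $\delta=1/(4r)$. For large $N$, choose a prime $q\in[N^{2\delta},2N^{2\delta}]$, and set $\beta=\lceil N/q\rceil$ and $t=\lfloor N^\delta/4\rfloor$. Let $I$ consist of the multiples of $\lceil N^\delta\rceil$ in $(N/2,N]$.

We use the familiar $r$-wise independence of the values of a random polynomial \cite{WC}. Suppose that $v$ is one of the first $\lfloor\beta/100\rfloor$ cells and $|T|\ge t$. Let $n_1,\dots,n_t$ be the $t$ smallest elements of $T$. Choose a uniformly random polynomial $p$ of degree less than $r$ over $\mathbb F_q=\{0,\dots,q-1\}$. Given $p$, take $y_{n_i}$ uniform in $[p(i)/q,(p(i)+1)/q)$ and the other $y_n$ uniform in $[0,1)$, all independently. Let $1+\omega_{v,T}$ be the resulting density. In all other cases put $\omega_{v,T}=0$.

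Lemma \ref{lem:cells} applies with $\ell=r+1$. For $h\ne0$ it gives
\begin{equation}\label{eq:bias}
|\hat\Phi(h)|\le\sum_{1\le j\le\beta/100}\bigl(11(2j/\beta)^r\bigr)^j\ll\sum_{j\ge1}2^{-j}(j/\beta)^r\ll N^{-r/2}.
\end{equation}

Let $E_s$ be the set of $x\in\T^I$ which have $t$ coordinates in some closed arc of length $s/N$. The number of points in a cell is binomial with mean at least $(\frac12-o(1))N^\delta$. By Chernoff's bound, with probability $1-o(1)$ every cell has at least $t$ points. Each of the $\lfloor\beta/100\rfloor$ independent polynomials is constant with probability $q^{1-r}$, and $\beta q^{1-r}\gg N^{1/2}$. Therefore $\int_{E_1}\Phi=1-o(1)$.

Take $D=N^3$. With probability $1-O(1/N)$ the Fej\'er noise is at most $1/N$ in every coordinate. Hence $\int_{E_3}\cF\Phi=1-o(1)$. Likewise $\Psi=\cF\mathbf 1_{E_5}$ is $1-o(1)$ on $E_3$ and $o(1)$ outside $E_7$, uniformly. Thus
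\begin{equation}\label{eq:Psi}
\int\Psi\,\cF\Phi=1-o(1),\qquad \Psi\le\mathbf 1_{E_7}+o(1).
\end{equation}

Put $P(\alpha)=\cF\Phi((\alpha a_n)_{n\in I})$. By \eqref{eq:gap} with $\theta=\delta/2$, the ratios of consecutive $a_n$, $n\in I$, exceed any fixed power of $N$, and so does $a_{2N}/a_N$. So for large $N$ the numbers $h\cdot a$, with $h\in\Z^I$ and $\|h\|_\infty\le D$, are at least $a_{\lfloor N/2\rfloor}/2$ apart and have modulus at most $a_{2N}/2$.

Choose large $N_i$ satisfying \eqref{eq:slow}, with $\Lambda_i=a_{2N_i}$ and $a_{\lfloor N_i/2\rfloor}>4\Lambda_{i-1}$. Apply Lemma \ref{lem:riesz} to the corresponding $P_i$. By \eqref{eq:slow} and \eqref{eq:bias}, the measure $\mu$ lies in $\cM(\varphi)$. At $N=N_i$, formula \eqref{eq:conv} gives $\hat\mu(h\cdot a)=\widehat{\cF\Phi}(h)$ for all $h\in\Z^I$ with $\|h\|_\infty\le D$. Hence $\int\Psi((\alpha a_n)_{n\in I})\,d\mu=\int\Psi\,\cF\Phi$, and by \eqref{eq:Psi},
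\[
\mu\{\alpha:(\alpha a_n)_{n\in I}\in E_7\}\longrightarrow1\qquad(i\to\infty).
\]
So $\mu$-almost every $\alpha$ lies in this set for infinitely many $i$. If $k>4r$ and $f\ge\mathbf 1_{[-7,7]^{k-1}}$, then along those $i$ we have $R_k(f,N)\ge(t)_k/N\to\infty$. Thus (a) fails. \qed

\section{Proof of Theorem \ref{thm:k}(ii)}\label{sec:sharp}

Let $b_{n+1}\ge\tau b_n$ with $\tau>1$. Fix a negative power of two $\kappa\le2^{-9}$ with $2^{8\kappa}<\tau^{1/8}$. In this section $N$ is a power of two, $I=(N-\kappa N,N]$ and $D=N^{2k+4}$.

\subsection{Two non-Poissonian densities}
Let $\psi$ equal $1$ on $[0,\frac13)$, $-\frac12$ on $[\frac13,1)$, and $0$ elsewhere. Then $\int\psi=0$ and $\int\psi^k>0$. Let $\Phi^\pm$ be the densities \eqref{eq:Phi} with $\beta=N$ and
\[
\omega_{v,T}=\pm\prod_{n\in T}\psi(y_n)\quad\text{if }|T|=k,\qquad\omega_{v,T}=0\quad\text{otherwise}.
\]
Thus $0\le\Phi^\pm\le2^{\kappa N}$, and $\Phi^\pm=1+\sum_j(\pm1)^j\Phi^+_j$.

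For $S\subset I$, let $d_{v,S}$ be the product of $\psi(y_n)$ over $n\in S\cap T_v$ if $|S\cap T_v|=k$, and zero otherwise. As $\int\psi=0$, the marginal of $\Phi^\pm$ on $\T^S$ is
\begin{equation}\label{eq:marg}
\Phi_S^\pm=\sum_B\Bigl(1-\frac{|B|}N\Bigr)^{|I\setminus S|}\prod_{v\in B}(\pm d_{v,S}),\qquad\text{and so}\qquad\Phi^\pm_S\le2^{\lfloor|S|/k\rfloor}.
\end{equation}

\begin{lem}\label{lem:pm}
For $h\ne0$ we have $|\hat\Phi^+(h)+\hat\Phi^-(h)|\ll N^{2-2k}$. For every fixed $r\ge1$ we have $\sum_{|h|_0>r}|\hat\Phi^\pm(h)|^8\ll N^{-2r}$.
\end{lem}

\begin{proof}
Let $m=|h|_0$, so $1\le m\le\kappa N$. By Lemma \ref{lem:cells} with $\ell=k$,
\begin{equation}\label{eq:level}
\sum_j|\hat\Phi_j^+(h)|\le\sum_{1\le j\le m/k}11^j(m/N)^{m-j}\le(22m/N)^{m(1-1/k)}.
\end{equation}
Only even $j$ occur in $\Phi^++\Phi^-$, so its coefficient vanishes for $m<2k$. For $m\ge2k$, the bound \eqref{eq:level} is at most $(22m/N)^{2k-2}2^{-(m-2k)/2}\ll N^{2-2k}$.

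By \eqref{eq:marg} and Parseval's identity, $\sum_{|h|_0=m}|\hat\Phi^\pm(h)|^2\le\binom Nm2^m$. Together with \eqref{eq:level} this gives
\[
\sum_{|h|_0=m}|\hat\Phi^\pm(h)|^8\le(22m/N)^{3m}(2eN/m)^m\le(241m/N)^{2m}.
\]
Since $241m/N\le1/2$, the sum over $m>r$ is $O(N^{-2r})$.
\end{proof}

Let $M=o(N)$, and regard $\Phi^+$ as a density on $\T^{(M,N]}$ which does not depend on the coordinates outside $I$. For fixed $s\in(0,1)$ put
\[
Z(u)=\#\{n\in(M,N]:x_n\in[u,u+s/N)\},\qquad F_\ell(x)=\int_\T(Z(u))_\ell\,du .
\]
Then $F_\ell=\sum_wg(x_w)$, where $w$ runs over $\ell$-tuples of distinct indices in $(M,N]$, and $g(x_w)$ is the measure of the set of $u$ for which $[u,u+s/N)$ contains all the $x_{w_i}$. The function $g$ has Lipschitz constant $O(1)$, and satisfies $0\le g\le s/N$ and $\int g=(s/N)^\ell$.

\begin{lem}\label{lem:moments}
Let $\gamma=\kappa^ke^{-\kappa}\int\psi^k>0$. Under $\Phi^+$, each $F_\ell$ with $\ell\le k+1$ has variance $O(1/N)$, and
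\[
\E F_\ell=s^\ell+o(1)\ \ (\ell<k),\qquad\E F_k=(1+\gamma)s^k+O_k(s^{k+1})+o(1),\qquad\E F_{k+1}\le2s^{k+1}.
\]
\end{lem}

\begin{proof}
The means for $\ell\ne k$ follow at once from \eqref{eq:marg}. For $\ell=k$, each of the $(\kappa N)_k$ tuples contained in $I$ contributes, in addition to $(s/N)^k$, the amount
\[
(1-1/N)^{\kappa N-k}N^{-k}\int_\R\Bigl(\int_z^{z+s}\psi\Bigr)^kdz .
\]
The last integral is $s^k\int\psi^k+O_k(s^{k+1})$, because $\psi$ is a step function. The other tuples contribute $(s/N)^k$.

For the variance, expand $F_\ell^2$ as a sum over pairs $w,w'$, and recall that the marginals are bounded. If the tuples overlap and their union has $p$ elements, then $g(x_w)g(x_{w'})$ is $O(N^{-2})$ and is supported on a set of measure $O(N^{1-p})$. Such pairs contribute $O(1/N)$ in total. Now let $w,w'$ be disjoint. The region where a point of $w$ shares a cell with a point of $w'$ contributes $O(N^{-2\ell-1})$ to the covariance of $g(x_w)$ and $g(x_{w'})$. Elsewhere, \eqref{eq:marg} shows that the joint marginal equals the product of the two marginals, up to $O(1/N)$. So the covariance is $O(N^{-2\ell-1})$, and there are at most $N^{2\ell}$ pairs.
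\end{proof}

\subsection{The sequence}
For $N\ge8$ put $Q_N=\lceil b_{N/8}\rceil$ and $U_N=\lceil\tau^{N/4}\rceil$. Define
\[
a_n=Q_N\bigl(\lfloor b_n/Q_N\rfloor+u_n\bigr)\qquad(N/2<n\le N),
\]
where the $u_n$ are independent and uniform on $\{1,\dots,U_N\}$. Since $Q_NU_N\ll\tau^{-N/8}b_{N/2}$, we have $a_n\sim b_n$ uniformly. Setting $a_n=n$ for finitely many initial $n$ makes $(a_n)$ a lacunary sequence of integers. Put
\[
P^\pm(\alpha)=\cF\Phi^\pm\bigl((\alpha a_n)_{n\in I}\bigr).
\]

\begin{lem}\label{lem:generic}
With probability one, the following hold for all $k\ge2$, all integers $r\ge2k+4$, and all $N$ sufficiently large in terms of $k$ and $r$.
\begin{enumerate}
\item[(a)] If $h\in\Z^{(\sqrt N,N]}$, $1\le|h|_0\le2r$ and $\|h\|_\infty\le2N^r$, then $|h\cdot a|\ge b_{\lfloor n/8\rfloor}/2$, where $n$ is the largest index with $h_n\ne0$.
\item[(b)] For every $\lambda\in\Z$,
\[
\Bigl|\hat P^\pm(\lambda)-\sum_{|h|_0\le r,\ h\cdot a=\lambda}\widehat{\cF\Phi^\pm}(h)\Bigr|\le N^{-r/8}.
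\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $k$ and $r$. In (a), condition on all the variables except $u_n$. Then $h\cdot a$ takes at least $\tau^{\sqrt N/4}$ equally likely values, at least $b_{\lfloor n/8\rfloor}$ apart, and at most one of them violates the bound. There are $N^{O(1)}$ vectors $h$, so the Borel--Cantelli lemma applies.

For (b), let $\Psi$ be the part of $\cF\Phi^\pm$ consisting of the terms with $|h|_0>r$. It is real, and $\|\Psi\|_\infty\le2^{\kappa N}+N^{O(1)}$. We have to bound the coefficients of $G(\alpha)=\Psi((\alpha a_n)_{n\in I})$. Define a function on $(\T^I)^7=(\T^7)^I$ by
\[
W(x^1,\dots,x^7)=\Psi(x^1)\cdots\Psi(x^7)\,\Psi(x^1+x^2+x^3+x^4-x^5-x^6-x^7).
\]
By orthogonality,
\[
\int W=\sum_h|\hat\Psi(h)|^8,\qquad\int_{\T^7}W\bigl((a_nz)_{n\in I}\bigr)\,dz=\sum_\lambda|\hat G(\lambda)|^8 .
\]
For fixed $z\in\T^7$, the random vectors $a_nz\in\T^7$ are independent. Replace them, one at a time, by independent uniform vectors. As $W$ has degree at most $2D$ in each coordinate, replacing $a_nz$ changes the expectation of $W$ by at most
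\[
\|\Psi\|_\infty^8\sum_{m\in\Z^7,\ 0<\|m\|_\infty\le2D}\bigl|\E\,e(a_n\,m\cdot z)\bigr| .
\]
Each summand has mean square $1/U_N$ over $z\in\T^7$. By Lemma \ref{lem:pm} and the choice of $\kappa$,
\[
\E\sum_\lambda|\hat G(\lambda)|^8\le\sum_h|\hat\Psi(h)|^8+N(4D+1)^7\|\Psi\|_\infty^8U_N^{-1/2}\ll N^{-2r}.
\]
So $\sum|\hat G(\lambda)|^8\le N^{-r}$ except with probability $O(N^{-r})$, and the Borel--Cantelli lemma applies again.
\end{proof}

Fix a sequence with these properties, and fix $k$. By (a), at most one term of the sum in (b) is non-zero. Since $r$ is arbitrary, $\hat P^\pm(0)=1+O(N^{-A})$ for every $A$. We divide $P^\pm$ by $\hat P^\pm(0)$ and keep the same notation. Then (b) still holds with error $O(N^{-r/8})$. Taking $r$ large and using Lemma \ref{lem:pm}, we get
\begin{equation}\label{eq:avg}
\max_{\lambda\ne0}|\hat P^+(\lambda)+\hat P^-(\lambda)|\ll N^{2-2k}.
\end{equation}

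\subsection{The measure}
Suppose that \eqref{eq:series} fails. By monotonicity, the sum of
\[
p(N)=\min\bigl(1,N^{2k-2}\varphi(a_{2N})\bigr)
\]
over $N=2^j$ diverges. For each modulus it still diverges when $j$ is restricted to a suitable residue class. By joining finite pieces of such classes, with moduli tending to infinity, we find large powers of two $N_i$ with
\[
N_{i+1}\ge64N_i,\qquad N_{i+1}/N_i\to\infty,\qquad\sum_ip_i=\infty,\quad\text{where }p_i=p(N_i).
\]

Let $P_i^\pm$ be the polynomials for $N=N_i$, let $P_i^0=1$, and let $\Lambda_i=a_{2N_i}$. The frequencies of $P_i^\pm$ are multiples of $Q_{N_i}>2\Lambda_{i-1}$, and have modulus at most $N_iDa_{N_i}\le\Lambda_i/2$. So for each $\sigma\in\{0,+,-\}^{\mathbb N}$, Lemma \ref{lem:riesz} gives a measure $\mu_\sigma$ with factors $P_i^{\sigma_i}$.

Choose the $\sigma_i$ independently, equal to $0,+,-$ with probabilities $1-p_i$, $p_i/2$, $p_i/2$, and put $\mu=\E\mu_\sigma$. Comparing Fourier transforms, we see that $\mu$ is the measure of Lemma \ref{lem:riesz} with factors $1-p_i+p_i(P_i^++P_i^-)/2$. By \eqref{eq:avg}, their non-constant coefficients are $O(\varphi(\Lambda_i))$. Hence $\mu\in\cM(\varphi)$.

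Almost surely $\sigma_i=+$ infinitely often. Fix such a $\sigma$. It suffices to show that both statistics fail to be Poissonian $\mu_\sigma$-almost everywhere. From now on $i\to\infty$ through indices with $\sigma_i=+$, and
\[
N=N_i,\qquad M=\max(\sqrt N,32N_{i-1})=o(N).
\]
We claim that for every $A$, uniformly over $h\in\Z^{(M,N]}$ with $|h|_0\le2k+2$ and $\|h\|_\infty\le D$,
\begin{equation}\label{eq:transfer}
\hat\mu_\sigma(h\cdot a)=\widehat{\cF\Phi^+}(h)+O(N^{-A}).
\end{equation}
Indeed, take $r\ge\max(8A,2k+4)$. In \eqref{eq:conv}, only a multiple $\lambda$ of $Q_N$ within $\Lambda_{i-1}$ of $h\cdot a$ can contribute, and there is at most one. If $h$ is supported in $I$, then $\lambda=h\cdot a$, and \eqref{eq:transfer} follows from Lemma \ref{lem:generic}. Otherwise $\widehat{\cF\Phi^+}(h)=0$. In this case Lemma \ref{lem:generic}(a) gives
\[
|h\cdot a-h'\cdot a|\ge b_{4N_{i-1}}/2>\Lambda_{i-1}
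\]
for every $h'\in\Z^I$ with $|h'|_0\le r$ and $\|h'\|_\infty\le D$. So $\lambda$ is not of the form $h'\cdot a$, and Lemma \ref{lem:generic}(b) gives $\hat P_i^+(\lambda)\ll N^{-A}$. This proves the claim.

Let $G$ be $F_\ell$ or $F_\ell^2$, with $\ell\le k+1$. It is a sum of at most $N^{2k+2}$ bounded functions, each of at most $2k+2$ variables and with Lipschitz constant $O(1)$. Hence $\|G-\cF G\|_\infty\ll1/N$. The frequencies of $\cF G$ are covered by \eqref{eq:transfer}, and the moduli of its coefficients have sum $N^{O(1)}$. Therefore
\[
\int G\bigl((\alpha a_n)_{M<n\le N}\bigr)\,d\mu_\sigma=\int\cF G\,\cF\Phi^++o(1)=\int G\,\Phi^++o(1).
\]
Thus, for $x_n=\alpha a_n$, the $F_\ell$ have variance $o(1)$ under $\mu_\sigma$, and their means are as in Lemma \ref{lem:moments} up to $o(1)$. Along a subsequence, for $\mu_\sigma$-almost all $\alpha$,
\begin{equation}\label{eq:limits}
F_\ell=s^\ell+o(1)\ \ (\ell<k),\quad F_k=(1+\gamma)s^k+O_k(s^{k+1})+o(1),\quad F_{k+1}\le2s^{k+1}+o(1).
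\end{equation}
Here we take $s$ to be fixed and sufficiently small in terms of $k$ and $\gamma$.

Define $f_s(z_1-z_2,\dots,z_{k-1}-z_k)=\max(s-\max_j z_j+\min_j z_j,0)$. This function is continuous and compactly supported, $\int f_s=s^k$, and $R_k(f_s,N)\ge F_k$. By \eqref{eq:limits}, the $k$-level correlation is not Poissonian.

Finally, let $V$ be the measure of $\{u\in\T:Z(u)=0\}$. The Bonferroni inequalities give $|V-\sum_{\ell=0}^k(-1)^\ell F_\ell/\ell!|\le F_{k+1}/(k+1)!$, where $F_0=1$. So, by \eqref{eq:limits},
\[
V=e^{-s}+(-1)^k\gamma s^k/k!+O_k(s^{k+1})+o(1).
\]
Restoring the first $M$ points changes $V$ by at most $sM/N$. In terms of the normalized gaps of all $N$ points, this means that
\[
V=1-\frac1N\sum_{n\le N}\min(\delta_n^N,s)+o(1).
\]
A Poissonian spacing distribution would give $V\to e^{-s}$, which is impossible for our choice of $s$. \qed

\section{Proof of Theorem \ref{thm:kakeya}}\label{sec:kakeya}

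The hypothesis remains true if $\theta$ is decreased, so we may assume $\theta\le1/2$. Suppose that a compact set $E\subset\R^d$ contains a unit segment in each direction and has Hausdorff dimension less than $d-\gamma$, where $0<\gamma<1$. We construct a sequence which contradicts the hypothesis.

\subsection{Sets rich in progressions}
For any $j_0\ge2$, we can cover $E$ by balls which meet $E$ and have radii $2^{-j}$, $j\ge j_0$, using at most $2^{j(d-\gamma)}$ balls of radius $2^{-j}$. Let $E_j$ be the union of the balls of radius $2^{-j}$. Since $\sum_{j\ge2}j^{-2}<1$, there are $j\ge j_0$ and a set $\Omega$ of unit vectors, of normalized outer measure at least $j^{-2}$, whose segments meet $E_j$ in length at least $j^{-2}$. Put $R=2^j$ and $m=\lfloor R^{\gamma/(2d+2)}\rfloor$.

Let $u$ have direction in $\Omega$ and length in $[R/(2m),R/m]$. Average a starting point $x$ over an interval of length $2R$ on the line containing the dilated segment. We find an $x$ such that at least $m/(2j^2)$ of the points $x+iu$, $0\le i<m$, lie in $RE_j$. Rounding $x$ and $u$ to $\Z^d$ moves these points by $O(m)$. The rounded points lie in a fixed set of $O(m^dR^{d-\gamma})$ lattice points, contained in a box $[-CR,CR]^d$. By comparing volumes, the rounded vectors $u$ take $\gg j^{-2}(R/m)^d$ non-zero values.

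Apply the map $z\mapsto\sum_iz_iB^{i-1}$, where $B\asymp R$ is an integer large enough to make it injective on the box, and then translate. We obtain $X\asymp R^d$ and sets of integers $A\subset[X,2X]$ and $\mathcal D\subset[1,X]$ with
\[
|A|\ll m^dR^{d-\gamma},\qquad|\mathcal D|\gg j^{-2}(R/m)^d .
\]
For every $q\in\mathcal D$, some $m$-term progression of difference $q$ contains at least $m/(2j^2)$ elements of $A$.

\subsection{The sequence}
Put $N=\lceil X^{1/\theta}\rceil\ge X^2$ and $J=\lfloor N/|A|\rfloor$. Let $Y$ be the set of $\alpha\in\T$ such that $q\alpha$ is within $1/(mN)$ of an integer for some $q\in\mathcal D$. The arcs of radius $1/(qmN)$ around the reduced fractions with denominators $q\in\mathcal D$ are disjoint. There are $\gg q/\log(2q)$ such fractions for each $q$. Hence the Lebesgue measure $|Y|$ satisfies
\[
J|Y|\gg\frac{|\mathcal D|}{|A|\,mj}\gg\frac{R^\gamma}{m^{2d+1}j^3}\longrightarrow\infty\qquad(j_0\to\infty).
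\]

We build $(a_n)$ in stages, starting from $a_1=1$. At each stage take $j_0$ so large that $N$ exceeds the number of terms already defined and $(1-|Y|)^J\le1/4$. Continue the sequence by doubling up to index $N$. Then append the sets $Q_1A,\dots,Q_JA$ in increasing order, where the integers $Q_i$ are so large that each set starts above twice the preceding term. The ratios within these sets are at least $1+1/(2X)\ge1+\frac12N^{-\theta}$. So the resulting sequence satisfies \eqref{eq:gap} with $c=1/2$.

For any measurable $S\subset\T$, the measure of $\{\alpha\in S:Q\alpha\notin Y\}$ tends to $|S|(1-|Y|)$ as $Q\to\infty$. We can therefore choose the $Q_i$ successively so that
\[
\bigl|\{\alpha\in\T:Q_i\alpha\in Y\text{ for some }i\le J\}\bigr|\ge1/2 .
\]
For $\alpha$ in this set, at least $m/(2j^2)$ of the points $\alpha a_n$, $n\le2N$, lie in an arc of length $1/N$. The set of $\alpha$ for which this happens at infinitely many stages has measure at least $1/2$.

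Now $j\ll\log m$ and $N\le m^{C'}$, where $C'$ depends only on $d,\gamma,\theta$. If $k>C'$ and $f\ge\mathbf 1_{[-2,2]^{k-1}}$, it follows that $R_k(f,2N)$ is unbounded for all such $\alpha$. This contradicts the hypothesis. \qed

\end{document}
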